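\documentclass[reqno, a4paper]{amsart}
\usepackage[left=3cm, right=3cm, top=3cm, bottom=3cm]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\DA}{\mathscr D(A)}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\vb}{\overline v}
\newcommand{\vt}{\widetilde v}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
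\newcommand{\dive}{\operatorname{div}}
\newcommand{\cpm}{\tilde\eta(\mathrm dt,\mathrm d\xi)}
\allowdisplaybreaks

\begin{document}
\title[3D primitive equations with jumps]{A direct proof of well-posedness and large deviations for 3D primitive equations with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shen, Li and Sun recently proved global pathwise well-posedness in $H^1$ and a large deviation principle for the three-dimensional viscous primitive equations with multiplicative Poisson noise. We give a short proof of both theorems. The solution is constructed on the given probability space as a limit of solutions of globally Lipschitz equations, in which the convection is damped by a scalar factor. One deterministic estimate bounds both these approximations and the skeleton equation. Martingale solutions, a local theory, a blow-up criterion and a stochastic Gr\"onwall lemma are not needed. The well-posedness proof uses only second moments of the noise coefficient, so the fourth-moment, sixth-moment and $L^6$ hypotheses of that theorem can be dropped.
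\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The primitive equations}

Let $\mathcal D\subset\mathbb R^2$ be a smooth bounded domain and let $\cO=\mathcal D\times(-h,0)$. A hydrostatic flow in $\cO$ with velocity $(v,w)$, pressure $p$ and temperature $T$, subject to random jumps, is described by
\begin{equation}\label{eq:model}
\begin{cases}
\mathrm dv+\big((v\cdot\nabla)v+wv_z+fv^\perp+\nabla p-\Delta_3v\big)\dd t=\displaystyle\int_EG_1(u(t-),\xi)\,\cpm,\\
p_z+T=0,\qquad \dive v+w_z=0,\\
\mathrm dT+\big(v\cdot\nabla T+wT_z-\Delta_3T\big)\dd t=\displaystyle\int_EG_2(u(t-),\xi)\,\cpm.
\end{cases}
\end{equation}
Here $u=(v,T)$, and $fv^\perp$ is the Coriolis term. The operators $\nabla,\dive,\Delta$ are horizontal, while $\nabla_3,\Delta_3$ act in all three variables. The noise is $\tilde\eta=\eta-\mathrm dt\otimes\nu$, where $\eta$ is a Poisson random measure and $\nu$ is a $\sigma$-finite measure on a locally compact Polish space $E$. As in \cite{SLS}, the viscosities and diffusivities are set equal to one.

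The mathematical study of the deterministic system began with Lions, Temam and Wang \cite{LTW}. Cao and Titi \cite{CT} proved that strong solutions are global. They used the fact that the unknown part of the pressure is independent of $z$ to estimate the vertical fluctuation of $v$ in $L^6$.

\subsection{Stochastic primitive equations}

For multiplicative Wiener noise, global well-posedness is due to Debussche, Glatt-Holtz, Temam and Ziane \cite{DGTZ}. Transport noise was treated by Brze\'zniak and Slav\'ik \cite{BS} and by Agresti, Hieber, Hussein and Saal \cite{AHHS}. Glatt-Holtz, Kukavica, Vicol and Ziane \cite{GKVZ} obtained logarithmic moment bounds and invariant measures. Large deviation principles were proved by Dong, Zhai and Zhang \cite{DZZ} and, for transport noise, by Agresti and Theewis \cite{AT}.

For jump noise, Brze\'zniak, Peng and Zhai \cite{BPZ} established strong well-posedness and large deviations for the two-dimensional Navier--Stokes equations. The corresponding theorems for \eqref{eq:model} are due to Shen, Li and Sun \cite{SLS}. They construct local martingale solutions from a Galerkin scheme by tightness and the Skorokhod--Jakubowski theorem. They then pass to pathwise solutions by the Gy\"ongy--Krylov lemma, prove a blow-up criterion, and exclude blow-up by a chain of localised stochastic estimates. Our purpose is to reach their conclusions without these intermediate steps.

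\subsection{Main results}

The spaces $H\subset L^2$ and $V\subset H^1$, with norms $|\cdot|_2$ and $\|\cdot\|$, and the dissipation operator $A$ are defined in Section \ref{sec:framework}. For a path $u$ put
\[
\cE_t(u)=\sup_{s\le t}\|u(s)\|^2+\int_0^t|Au(s)|_2^2\dd s.
\]
The first theorem uses Assumption \ref{asm:wp}. It asks that $G=(G_1,G_2)$, measured in $L^2(\nu)$, grow linearly in $H$ and in $V$, and be Lipschitz in $H$ on bounded subsets of $V$.

\begin{theorem}[Global well-posedness]\label{thm:global}
Let Assumption \ref{asm:wp} hold and let $u_0\in L^2(\Omega,\mathcal F_0;V)$.
\begin{enumerate}
\item On the given stochastic basis, \eqref{eq:model} has a global, $\sigma(u_0,\eta)$-measurable solution $u$ with $u(0)=u_0$. Almost surely, $u$ is c\`adl\`ag in $V$ and $\cE_\TT(u)<\infty$ for all $\TT>0$.
\item Every solution on a stochastic interval $[0,\tau]$ with the same initial value and noise coincides with $u$ on that interval.
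\item There are bounded stopping times $0<\tau_N\uparrow\infty$ such that $\EE\,\cE_{\tau_N}(u)<\infty$.
\end{enumerate}
\end{theorem}

Assumption \ref{asm:wp} is implied by the hypotheses of the local theory in \cite{SLS}. Hence Theorem \ref{thm:global} contains \cite[Theorems 1.1--1.3]{SLS}; the solution concepts are compared in Subsection \ref{subsec:solutions}. The fourth- and sixth-moment bounds and the $L^6$ growth condition imposed there are not needed.

Now fix $\TT>0$ and a deterministic $u_0\in V$. Let $u^\eps$ be the solution with $G$ replaced by $\eps G$ and $\nu$ by $\eps^{-1}\nu$. Its paths lie in the Polish space
\[
\Upsilon=D([0,\TT];V)\cap L^2(0,\TT;\DA),
\]
whose metric is the sum of the Skorokhod $J_1$ metric and the distance in $L^2(0,\TT;\DA)$. The second theorem is \cite[Theorem 1.4]{SLS}, with the same hypotheses.

\begin{theorem}[Large deviation principle]\label{thm:ldp}
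Let Assumption \ref{asm:ldp} hold. As $\eps\to0$, the laws of $u^\eps$ on $\Upsilon$ satisfy the large deviation principle with speed $\eps^{-1}$ and good rate function
\[
I(\phi)=\inf\{L_\TT(g):L_\TT(g)<\infty,\ u^g=\phi\},\qquad
L_\TT(g)=\int_0^\TT\!\!\int_E(g\log g-g+1)\dd\nu\dd t.
\]
Here $g\ge0$ is measurable, $u^g$ is the solution of the skeleton equation \eqref{eq:skeleton}, and $\inf\varnothing=\infty$.
\end{theorem}

\subsection{Proof strategy}

A Galerkin projection destroys the cancellation in the $L^6$ estimate, whereas multiplying the convection by a number $\theta\in[0,1]$ preserves it. We let $\theta$ depend on an anisotropic norm lying between $H^1$ and $H^2$. Once the noise is also truncated, the equation is globally Lipschitz and is solved by contraction. The global estimate holds for the approximations themselves, so no local solution ever has to be continued. The inequality that gives uniqueness also shows that the approximations are Cauchy in probability.

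The global estimate rests on inequalities for four functionals $\Lambda_j$ at a fixed element of $\DA$. They reduce the bound on a path to a bound on the contribution of the forcing to $\log\Lambda_j$. Each $\log\Lambda_j$ has bounded first and second derivatives on $V$. The contribution of the jumps is therefore controlled by $\EE\int\|u\|^2\dd t$, that is, by the basic energy estimate. The contribution of a control is bounded in terms of its entropy, so the same lemma covers the skeleton equation. Finally, one deterministic stability lemma yields both conditions of the weak convergence criterion for large deviations. In that lemma an integration by parts in time replaces the fractional Sobolev compactness, the control corrector and the spectral tail estimate of \cite{SLS}.

Several ingredients come from earlier work. The inequalities for $\Lambda_j$ are a form of the estimates of \cite{CT}, with the middle steps combined in the manner of Hieber and Kashiwabara \cite{HK}. The closest precedent for our treatment of the noise is \cite[Section 2]{GKVZ}. There, for Wiener noise, It\^o's formula is applied to $\log(1+|v|_6^6+|v_z|_2^2)$ and the correction is bounded through the energy inequality; see also \cite{KV}. Scalar damping of the convection appears in \cite{CRK}, and cut-off and contraction are used for jump equations in \cite{BPZ}. Direct comparison of stopped approximations appears in \cite{GZ}, and the exponential weight in Lemma \ref{lem:comparison} is that of \cite{Sch}. From the large deviation proof of \cite{SLS}, which builds on \cite{BPZ,DZZ}, we keep the change of measure, the stopped stochastic convolution and the use of uniform integrability in the $V$ estimate. No result of \cite{SLS} and no well-posedness theorem for the primitive equations is assumed.

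\subsection{Organisation of the paper}

Section \ref{sec:framework} fixes the notation and collects elementary estimates. Section \ref{sec:regularised} constructs and bounds the approximations. Theorem \ref{thm:global} is proved in Section \ref{sec:pathwise} and Theorem \ref{thm:ldp} in Section \ref{sec:ldp}.

\section{Mathematical framework}\label{sec:framework}

We fix $\TT>0$ and write $\cE=\cE_\TT$ and $L^pX=L^p(0,\TT;X)$. Constants may depend on $\TT$ and on the data. Other dependences are shown by subscripts.

\subsection{Functional spaces and abstract functionals}

Let $n$ be the outer normal on $\Gamma_l=\partial\mathcal D\times(-h,0)$, and let $\alpha_u>0$. The boundary conditions are
\begin{equation}\label{eq:bc}
\begin{aligned}
&v_z=0,\quad w=0,\quad T_z=-\alpha_uT&&\text{at }z=0,\\
&v_z=0,\quad w=0,\quad T_z=0&&\text{at }z=-h,\\
&v\cdot n=0,\quad \partial_nv\times n=0,\quad\partial_nT=0&&\text{on }\Gamma_l.
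\end{aligned}
\end{equation}
We denote the norm of $L^p(\cO)$ by $|\cdot|_p$ and the inner product of $L^2(\cO)$ by $\langle\cdot,\cdot\rangle$. Put $\overline\phi=h^{-1}\int_{-h}^0\phi\dd z$ and $\widetilde\phi=\phi-\overline\phi$, and regard both as functions on $\cO$. Define
\begin{align*}
H_1&=\{v\in L^2(\cO)^2:\dive\vb=0,\ \vb\cdot n=0\text{ on }\Gamma_l\},& H&=H_1\times L^2(\cO),\\
V_1&=\{v\in H^1(\cO)^2\cap H_1:v\cdot n=0\text{ on }\Gamma_l\},& V&=V_1\times H^1(\cO).
\end{align*}
The orthogonal projection onto $H_1$ is $P\phi=P_\sigma\overline\phi+\widetilde\phi$, where $P_\sigma$ is the Leray projection on $\mathcal D$. We set
\[
\|v\|^2=|\nabla_3v|_2^2,\qquad
\|T\|^2=|\nabla_3T|_2^2+\alpha_u\int_{\mathcal D}T(\cdot,0)^2,\qquad
\|u\|^2=\|v\|^2+\|T\|^2.
\]
No nonzero constant field is tangent to $\partial\mathcal D$. Hence, by Poincar\'e's inequality, $\|\cdot\|$ is equivalent to the $H^1$ norm on $V$.

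Let $A=\operatorname{diag}(A_1,A_2)$ be the positive self-adjoint operator in $H$ associated with $\|\cdot\|^2$. We recall its standard description. It is the sum of commuting nonnegative horizontal and vertical parts. The horizontal part is the Stokes operator $S=-P_\sigma\Delta$ on $\vb$, and $-\Delta$ on $\vt$ and on $T$, with the lateral conditions in \eqref{eq:bc}. By elliptic regularity in the smooth domain $\mathcal D$ \cite{ADN}, these three operators have smooth eigenfunctions, and their graph norms are equivalent to the $H^2(\mathcal D)$ norm. Separation of variables then gives
\[
|Au|_2\asymp\|u\|_{H^2},\qquad A_1v=S\vb-\Delta_3\vt\qquad(u\in\DA).
\]
It also gives an orthonormal eigenbasis $(e_i)$ of $H$, consisting of smooth fields that satisfy \eqref{eq:bc}, with eigenvalues $0<\lambda_i\uparrow\infty$. In particular, $H$ and $V$ are the closures of such smooth fields, which is the definition used in \cite{SLS}. We write $P_n$ for the projection onto the span of $e_1,\dots,e_n$.

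The vertical velocity is $w=\Phi(v)=-\int_{-h}^z\dive v\dd z'$. For $u,\hat u\in\DA$ put
\begin{gather*}
B(u,\hat u)=\operatorname{diag}(P,1)\big((v\cdot\nabla)\hat u+\Phi(v)\hat u_z\big),\qquad B(u)=B(u,u),\\
Ru=(Pr,0),\qquad r=fv^\perp-\int_{-h}^z\nabla T\dd z'.
\end{gather*}
Then $|Ru|_2\le|r|_2\le C\|u\|$. With
\[
\cA_\theta(u)=Au+\theta B(u)+Ru\quad(0\le\theta\le1),\qquad \cA=\cA_1,
\]
the system \eqref{eq:model}, \eqref{eq:bc} takes the form
\begin{equation}\label{eq:abstract}
\mathrm du+\cA(u)\dd t=\int_EG(u(t-),\xi)\,\cpm,\qquad u(0)=u_0.
\end{equation}

\subsection{Notions of solution}\label{subsec:solutions}

The basis $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfies the usual conditions, and $\eta$ is Poisson relative to $(\mathcal F_t)$.

\begin{definition}
Let $\tau$ be a stopping time. An adapted process $u$ is a \emph{solution on $[0,\tau]$} if, almost surely, it is c\`adl\`ag in $V$ on this interval and, for every finite $t\le\tau$, we have $\cE_t(u)<\infty$ and \eqref{eq:abstract}, integrated over $(0,t]$, holds in $H$. It is \emph{global} if $\tau=\infty$.
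\end{definition}

By \eqref{eq:B} and \eqref{eq:L4} below, the drift of such a process is locally square integrable in $H$. The equation is therefore equivalent to its weak form. A local pathwise solution in \cite{SLS} is a $\sigma(u_0,\eta)$-measurable solution with $\tau>0$ and $\EE\,\cE_\tau(u)<\infty$. A maximal one is exhausted by local ones, and its lifetime dominates all local lifetimes. Thus Theorem \ref{thm:global} says that $(u,\infty)$ is the unique maximal pathwise solution. In particular, $(\eta,u,\tau_1\wedge\TT)$ is a local martingale solution.

\subsection{Properties of \texorpdfstring{$\vb$ and $\vt$}{the two velocity modes}}

Let $u$ be a finite combination of the $e_i$ and put $b=(v\cdot\nabla)v+wv_z$. Since $\dive\vb=0$ and $w$ vanishes at the top and bottom, integration by parts in $z$ gives $\overline{wv_z}=\overline{(\dive\vt)\vt}$. Hence
\begin{equation}\label{eq:split}
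\begin{gathered}
\overline b=(\vb\cdot\nabla)\vb+m,\qquad
\widetilde b=(v\cdot\nabla+w\partial_z)\vt+(\vt\cdot\nabla)\vb-m,\\
\text{where}\quad m=\overline{(\vt\cdot\nabla)\vt+(\dive\vt)\vt}.
\end{gathered}
\end{equation}
The fields $\vb$, $\vt$ and $v_z=\vt_z$ satisfy the same lateral conditions as $v$. The field $(v,w)$ is divergence free and tangent to $\partial\cO$, so
\begin{equation}\label{eq:transport}
\int_\cO(v\cdot\nabla+w\partial_z)\phi=0\qquad\text{for every smooth }\phi.
\end{equation}

\subsection{Some inequalities}

Let $|\cdot|_{p,q}$ be the norm of $L^p(\mathcal D;L^q(-h,0))$. Ladyzhenskaya's inequality on $\mathcal D$ applies to $|\phi|_{L^2_z}$, whose gradient is bounded by $|\nabla\phi|_{L^2_z}$. This gives
\begin{equation}\label{eq:lady}
|\phi|_{4,2}^2\le C|\phi|_2\|\phi\|_{H^1}.
\end{equation}
Integration in $z$ gives
\begin{equation}\label{eq:vertical}
|v|_{p,\infty}\le C(|v|_{p,2}+|v_z|_{p,2}),\qquad|\Phi(v)|_{p,\infty}\le C|\nabla v|_{p,2}.
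\end{equation}
We measure the convection with the norm
\[
[u]=|u|_{4,2}+|\nabla_3u|_{4,2}.
\]

\begin{lemma}\label{lem:B}
For $u,\hat u\in\DA$ and $\rho=u-\hat u$,
\begin{gather}
\|u\|\le C[u],\qquad[u]^2\le C\|u\|\,|Au|_2,\label{eq:interp}\\
|B(u,\hat u)|_2\le C[v][\hat u],\qquad\langle B(u,\hat u),\hat u\rangle=0,\label{eq:B}\\
2\langle\cA(u)-\cA(\hat u),\rho\rangle\ge\|\rho\|^2-C(1+[\hat u]^4)|\rho|_2^2.\label{eq:monotone}
\end{gather}
\end{lemma}

\begin{proof}
H\"older's inequality and \eqref{eq:lady} give \eqref{eq:interp}. The bound in \eqref{eq:B} follows from \eqref{eq:vertical} and
\begin{equation}\label{eq:holder}
|(v\cdot\nabla)\hat u+\Phi(v)\hat u_z|_2\le|v|_{4,\infty}|\nabla\hat u|_{4,2}+|\Phi(v)|_{4,\infty}|\hat u_z|_{4,2}.
\end{equation}
The cancellation follows from \eqref{eq:transport} and density. It shows that $\langle B(u)-B(\hat u),\rho\rangle=\langle B(\rho,\hat u),\rho\rangle$. By \eqref{eq:vertical} with $p=2$ and \eqref{eq:lady},
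\[
|\langle B(\rho,\hat u),\rho\rangle|\le C\|\rho\|\,[\hat u]\,|\rho|_{4,2}\le C[\hat u]\,\|\rho\|^{3/2}|\rho|_2^{1/2}.
\]
Since also $|\langle R\rho,\rho\rangle|\le C\|\rho\||\rho|_2$, Young's inequality proves \eqref{eq:monotone}.
\end{proof}

We shall often use the consequences
\begin{equation}\label{eq:L4}
\int_0^t[u]^4\dd s\le C\cE_t(u)^2,\qquad|B(u)-B(\hat u)|_2\le C([u]+[\hat u])[u-\hat u].
\end{equation}
Together with \eqref{eq:interp}, they show that paths bounded by $K$ in $L^\infty V\cap L^2\DA$ satisfy
\begin{equation}\label{eq:Bcont}
\|B(u)-B(\hat u)\|_{L^1H}\le C_K\|u-\hat u\|_{L^2V}^{1/2}.
\end{equation}
We also need the standard linear estimate.

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item Let $Z_0$ be $\mathcal F_0$-measurable, $q$ progressive and $\sigma$ predictable, with values in $V$, $H$ and $V$ respectively. Suppose that
\[
Q_t=\|Z_0\|^2+\int_0^t|q|_2^2\dd s+\int_0^t\!\!\int_E\|\sigma\|^2\dd\nu\dd s
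\]
is almost surely finite at $t=\TT$. Then $\mathrm dZ+AZ\dd t=q\dd t+\int_E\sigma\,\cpm$, $Z(0)=Z_0$, has a unique adapted solution with paths in $\Upsilon$, and $\EE\,\cE_t(Z)\le C\,\EE Q_t$.
\item If $y_0\in V$, $q\in L^2H$ and $F\in L^1V$, then $y'+Ay=q+F$, $y(0)=y_0$, has a unique solution. It belongs to $C([0,\TT];V)\cap L^2\DA$ and satisfies
\[
\frac{\mathrm d}{\mathrm dt}\|y\|^2+2|Ay|_2^2=2\langle q,Ay\rangle+2\langle F,y\rangle_V.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Each coefficient in the basis $(e_i)$ solves a scalar linear equation. This gives uniqueness, and also existence for data with finitely many modes. For such data with $\EE Q_\TT<\infty$, It\^o's formula gives
\[
\|Z(t)\|^2+\int_0^t|AZ|_2^2\dd s\le\|Z_0\|^2+\int_0^t|q|_2^2\dd s+\int_0^t\!\!\int_E\|\sigma\|^2\dd\eta+2\int_0^t\!\!\int_E\langle Z(s-),\sigma\rangle_V\dd\tilde\eta.
\]
By the Burkholder--Davis--Gundy inequality, the expected supremum of the last term is at most $C(\EE\,\cE_t(Z))^{1/2}(\EE Q_t)^{1/2}$. The estimate follows. Applied to the data projected by $P_n-P_m$, it shows that the finite-mode solutions are Cauchy for the norm $(\EE\,\cE)^{1/2}$. This proves (1) when $\EE Q_\TT<\infty$. In general, set the data to zero on $\{Q_0>K\}$, set $q$ and $\sigma$ to zero after the continuous process $Q$ reaches $K$, and let $K\to\infty$.

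In (2), the identity for finitely many modes yields $\cE(y)\le C(\|y_0\|^2+\|q\|_{L^2H}^2+\|F\|_{L^1V}^2)$, and the same passage to the limit applies.
\end{proof}

\section{Existence of regularised solutions}\label{sec:regularised}

In this section and the next, $u_0\in L^2(\Omega,\mathcal F_0;V)$ and the following assumption is in force.

\begin{assumption}\label{asm:wp}
The map $G:V\times E\to V$ is measurable, and
\begin{equation}\label{eq:growth}
\int_E|G(u,\xi)|_2^2\,\nu(\mathrm d\xi)\le C(1+|u|_2^2),\qquad
\int_E\|G(u,\xi)\|^2\,\nu(\mathrm d\xi)\le C(1+\|u\|^2).
\end{equation}
For every $K>0$ and all $u,\hat u\in V$ with $\|u\|,\|\hat u\|\le K$,
\begin{equation}\label{eq:lip}
\int_E|G(u,\xi)-G(\hat u,\xi)|_2^2\,\nu(\mathrm d\xi)\le C_K|u-\hat u|_2^2.
\end{equation}
\end{assumption}

\subsection{The regularised scheme}

Define
\[
\pi_nu=\min\{1,n/[u]\}\,u,\qquad G^n(u,\xi)=P_nG\big(\min\{1,n/\|u\|\}\,u,\xi\big),
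\]
and consider
\begin{equation}\label{eq:approx}
\mathrm du_n+\big(Au_n+B(\pi_nu_n)+Ru_n\big)\dd t=\int_EG^n(u_n(t-),\xi)\,\cpm,\qquad u_n(0)=u_0.
\end{equation}
The drift is $\cA_{\theta}(u_n)$ with $\theta=\min\{1,n/[u_n]\}^2$. The coefficients $G^n$ satisfy \eqref{eq:growth} uniformly in $n$.

\begin{lemma}\label{lem:approx}
Equation \eqref{eq:approx} has an adapted solution with paths in $\Upsilon$ and $\EE\,\cE(u_n)<\infty$.
\end{lemma}

\begin{proof}
In any normed space, the radial retraction onto a ball is $2$-Lipschitz. Hence \eqref{eq:L4}, \eqref{eq:lip} and the bound $\|P_n\phi\|^2\le\lambda_n|\phi|_2^2$ give
\[
|B(\pi_nu)-B(\pi_n\hat u)|_2^2+|Ru-R\hat u|_2^2+\int_E\|G^n(u,\xi)-G^n(\hat u,\xi)\|^2\,\nu(\mathrm d\xi)\le C_n[u-\hat u]^2.
\]
Consider the Banach space of adapted c\`adl\`ag processes on $[0,t]$ with norm $(\EE\,\cE_t)^{1/2}$. For $u$ in this space, let $\Gamma u$ be given by Lemma \ref{lem:linear}(1) with $Z_0=u_0$, $q=-B(\pi_nu)-Ru$ and $\sigma=G^n(u(\cdot-),\cdot)$. By \eqref{eq:L4},
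\[
\EE\,\cE_t(\Gamma u-\Gamma\hat u)\le C_n\EE\int_0^t[u-\hat u]^2\dd s\le C_n\sqrt t\;\EE\,\cE_t(u-\hat u).
\]
So $\Gamma$ is a contraction for some $t>0$ that does not depend on the initial value. Finitely many such steps cover $[0,\TT]$.
\end{proof}

\subsection{Four energy functionals}

Put $Y(v)=|\nabla\vb|_2^2+|v_z|_2^2$. With a constant $\kappa>0$ to be chosen, define
\begin{align*}
\Lambda_0&=1+|u|_2^2,& D_0&=1+\|u\|^2,\\
\Lambda_1&=1+Y(v)+\kappa|\vt|_6^6,& D_1&=|\nabla_3v_z|_2^2,\\
\Lambda_2&=1+\|v\|^2,& D_2&=|A_1v|_2^2,\\
\Lambda_3&=1+\|u\|^2,& D_3&=|Au|_2^2.
\end{align*}
Since $V\subset L^6$, the $\Lambda_j$ are continuous polynomials on $V$. For $u\in\DA$ and $k=(k_1,k_2)\in V$, their derivatives are
\begin{align*}
\Lambda_0'(u)k&=2\langle u,k\rangle,&
\Lambda_1'(u)k&=2\langle S\vb-v_{zz},k_1\rangle+6\kappa\langle|\vt|^4\vt,\widetilde k_1\rangle,\\
\Lambda_2'(u)k&=2\langle A_1v,k_1\rangle,&
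\Lambda_3'(u)k&=2\langle Au,k\rangle.
\end{align*}
These formulas extend $\Lambda_j'(u)k$ continuously to $(u,k)\in\DA\times H$. Agmon's inequality gives $|\vt|_{10}^5\le|\vt|_\infty^2|\vt|_6^3\le C\|u\|^4|Au|_2$, and therefore
\begin{equation}\label{eq:dominate}
|\Lambda_j'(u)k|\le C(1+\|u\|^4)|Au|_2|k|_2.
\end{equation}

\begin{proposition}\label{prop:key}
There are $\kappa,C>0$ such that, for all $u\in\DA$, $\theta\in[0,1]$ and $j=0,1,2,3$,
\begin{equation}\label{eq:key}
\Lambda_j'(u)\cA_\theta(u)\ge D_j-C\Lambda_j\Big(1+\sum_{i<j}\Lambda_iD_i\Big).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous on $\DA$, so we may assume that $u$ is a finite combination of the $e_i$. The velocity component of $\cA_\theta(u)$ is $k_1=A_1v+P(\theta b+r)$. Since $v_z=0$ at $z=0$, we have $\|v_z\|_{H^1}^2\le CD_1$, and \eqref{eq:lady} gives
\begin{equation}\label{eq:vz}
|v_z|_{4,2}^4\le CYD_1.
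\end{equation}
The case $j=0$ follows from $\langle B(u),u\rangle=0$ and $|Ru|_2\le C\|u\|$.

\smallskip
\textbf{Step 1: the baroclinic part of $\Lambda_1$.}
Put
\[
J=\int_\cO|\vt|^4|\nabla_3\vt|^2,\qquad\phi=|\vt|^3.
\]
Then $|\phi|_2^2=|\vt|_6^6$ and $\|\phi\|_{H^1}\le|\phi|_2+3J^{1/2}$. We pair $\widetilde k_1=-\Delta_3\vt+\theta\widetilde b+\widetilde r$ with $|\vt|^4\vt$. The Laplacian contributes at least $J$. No boundary term occurs, because $\vt_z=0$ at the top and bottom, while on $\Gamma_l$ the field $\vt$ is tangent and $\partial_n\vt$ is normal.

The transport term in \eqref{eq:split} contributes zero by \eqref{eq:transport}. At each point of $\mathcal D$ we have $|\nabla\vb|\le C|\nabla v|_{L^2_z}$ and $|m|\le C|\nabla v|_{L^2_z}|\vt|_{L^6_z}$. By H\"older's inequality in $z$, the other two terms of $\widetilde b$ contribute, in absolute value, at most
\[
C\int_{\mathcal D}|\nabla v|_{L^2_z}|\vt|_{L^6_z}^6\le C\|u\|\,|\phi|_{4,2}^2\le C\|u\|\,|\phi|_2\|\phi\|_{H^1}.
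\]
Interpolation between $L^2$ and $L^6$ gives
\[
|\langle\widetilde r,|\vt|^4\vt\rangle|\le C\|u\|\,|\phi|_{10/3}^{5/3}\le C\|u\|\,|\phi|_2^{2/3}\|\phi\|_{H^1}.
\]
By Young's inequality,
\begin{equation}\label{eq:step1}
\langle|\vt|^4\vt,\widetilde k_1\rangle\ge\tfrac12J-CD_0(1+|\vt|_6^6).
\end{equation}

\smallskip
\textbf{Step 2: the quadratic part of $\Lambda_1$.}
We pair $k_1$ with $S\vb-v_{zz}$. This field belongs to $H_1$, so the projection $P$ can be dropped. Functions with zero vertical mean are orthogonal to functions independent of $z$. Two integrations by parts therefore give
\[
\langle A_1v,S\vb-v_{zz}\rangle=|S\vb|_2^2+\langle\Delta_3\vt,v_{zz}\rangle=|S\vb|_2^2+D_1.
\]
Set $J_0=\int_\cO|\vt|^2|\nabla_3\vt|^2$, so that $J_0\le J+D_0$. We have $|m|_2\le CJ_0^{1/2}$. By \eqref{eq:split} and Ladyzhenskaya's inequality,
\[
|\langle b,S\vb\rangle|=|\langle\overline b,S\vb\rangle|\le C|\vb|_2^{1/2}|\nabla\vb|_2|S\vb|_2^{3/2}+CJ_0^{1/2}|S\vb|_2.
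\]
Next, \eqref{eq:transport} and $w_z=-\dive\vt$ give
\[
-\langle b,v_{zz}\rangle=\langle b_z,v_z\rangle=\langle(v_z\cdot\nabla)\vb,v_z\rangle+\langle(v_z\cdot\nabla)\vt-(\dive\vt)v_z,v_z\rangle.
\]
In the last pairing, move the horizontal derivative off $\vt$. The boundary terms vanish because $v_z\cdot n=\vt\cdot n=0$. Using $v_z=\vt_z$ and \eqref{eq:vz}, we obtain
\[
|\langle b,v_{zz}\rangle|\le C\|u\|\,|v_z|_{4,2}^2+C\int_\cO|\vt||v_z||\nabla v_z|\le C\big(\|u\|Y^{1/2}+J_0^{1/2}\big)D_1^{1/2}.
\]
Finally, $|r|_2\le C\|u\|$ and $|\vb|_2^2|\nabla\vb|_2^4\le\Lambda_0D_0Y$. By Young's inequality there is $C_1>0$ such that
\begin{equation}\label{eq:step2}
\langle S\vb-v_{zz},k_1\rangle\ge\tfrac12D_1-C\Lambda_0D_0(1+Y)-C_1J.
\end{equation}
Choose $\kappa=C_1$, and add $6\kappa$ times \eqref{eq:step1} to twice \eqref{eq:step2}. The resulting coefficient of $J$ is positive, which proves the case $j=1$.

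\smallskip
\textbf{Step 3: the full gradients.}
Let $\mu=|v|_{4,2}+|v_z|_{4,2}$. By \eqref{eq:holder} and \eqref{eq:vertical}, $|b|_2\le C\mu[v]$. By \eqref{eq:B}, $|B(u)|_2\le C[v][u]$. Applying \eqref{eq:interp} to $(v,0)$ and to $u$, we find
\begin{align*}
|\langle b,A_1v\rangle|&\le C\mu\|v\|^{1/2}D_2^{3/4}\le\tfrac14D_2+C\mu^4\Lambda_2,\\
|\langle B(u),Au\rangle|&\le C[v]\|u\|^{1/2}D_3^{3/4}\le\tfrac14D_3+C[v]^4\Lambda_3.
\end{align*}
Here $\mu^4\le C(\Lambda_0D_0+\Lambda_1D_1)$ by \eqref{eq:lady} and \eqref{eq:vz}, and $[v]^4\le C\Lambda_2D_2$. The pairings of $r$ with $A_1v$ and of $Ru$ with $Au$ are bounded by $\frac14D_2+CD_0$ and $\frac14D_3+CD_0$. This proves the cases $j=2,3$.
\end{proof}

\subsection{Uniform estimates}

Let $\Psi_j=\log\Lambda_j$. For a path $u\in\Upsilon$ and a measurable function $\theta:[0,\TT]\to[0,1]$, define the \emph{defects}
\begin{equation}\label{eq:defect}
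\delta_j(t)=\Psi_j(u(t))-\Psi_j(u(0))+\int_0^t\Psi_j'(u)\cA_\theta(u)\dd s.
\end{equation}
The integral exists by \eqref{eq:dominate}. The defects measure the failure of $u$ to solve $u'+\cA_\theta(u)=0$.

\begin{lemma}\label{lem:path}
If $\|u(0)\|\le K$ and $\delta_j(t)\le K$ for all $j$ and $t$, then $\cE(u)\le C_K$, with $C_K$ independent of $u$ and $\theta$.
\end{lemma}

\begin{proof}
Divide \eqref{eq:key} by $\Lambda_j$ and integrate along $u$. For $t\le\TT$ this gives
\[
\log\Lambda_j(u(t))+\int_0^t\frac{D_j}{\Lambda_j}\dd s\le C_K+C\sum_{i<j}\Big(\sup_{[0,\TT]}\Lambda_i\Big)\int_0^\TT D_i\dd s.
\]
A bound on the right side bounds first $\sup\Lambda_j$ and then $\int_0^\TT D_j\dd s$. By induction these quantities are bounded for $j=0,1,2,3$. The case $j=3$ is the assertion.
\end{proof}

\begin{lemma}\label{lem:ito}
Let $u$ be adapted with paths in $\Upsilon$, and suppose that $\mathrm du+\cA_\theta(u)\dd t=\int_E\sigma\,\cpm$, where $\theta$ is progressive and $\sigma$ is predictable. Then
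\[
\EE\sup_{t\le\TT}|\delta_j(t)|\le C(1+Q),\qquad Q=\EE\int_0^\TT\!\!\int_E\|\sigma\|^2\dd\nu\dd t.
\]
\end{lemma}

\begin{proof}
Assume $Q<\infty$. On $V$, the first and second derivatives of $|\vt|_6^6$ have norms at most $C|\vt|_6^5$ and $C|\vt|_6^4$. The other nonconstant terms of the $\Lambda_j$ are bounded nonnegative quadratic forms. Thus $\Lambda_j'$ and $\Lambda_j''$ have norms at most $C\Lambda_j$, and so $\Psi_j'$ and $\Psi_j''$ are bounded on $V$.

The finite-dimensional It\^o formula gives
\begin{equation}\label{eq:ito}
\begin{split}
\Psi_j(P_nu(t))-\Psi_j(P_nu(0))&+\int_0^t\Psi_j'(P_nu)P_n\cA_\theta(u)\dd s\\
&=\int_0^t\!\!\int_E\Psi_j'(P_nu(s-))P_n\sigma\dd\tilde\eta+\int_0^t\!\!\int_E\mathcal R_n\dd\eta,
\end{split}
\end{equation}
where the Taylor remainder satisfies $|\mathcal R_n|\le C\|\sigma\|^2$. By Doob's inequality and compensation, the supremum of the absolute value of the right side has expectation at most $C(Q^{1/2}+Q)$. Almost surely, the left side tends to $\delta_j(t)$ for every $t$, by \eqref{eq:dominate} and dominated convergence. Fatou's lemma completes the proof.
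\end{proof}

\begin{proposition}\label{prop:uniform}
We have $\displaystyle\lim_{K\to\infty}\sup_n\PP(\cE(u_n)>K)=0$.
\end{proposition}

\begin{proof}
The process $u_n$ is an $H$-valued semimartingale. It\^o's formula for $|u_n|_2^2$, the case $j=0$ of \eqref{eq:key} and the first bound in \eqref{eq:growth} give
\[
\EE|u_n(t)|_2^2+\EE\int_0^t\|u_n\|^2\dd s\le\EE|u_0|_2^2+C\int_0^t(1+\EE|u_n|_2^2)\dd s.
\]
By Gr\"onwall's inequality, $\sup_n\EE\int_0^\TT\|u_n\|^2\dd s<\infty$. The second bound in \eqref{eq:growth} now shows that the quantity $Q$ of Lemma \ref{lem:ito} is bounded uniformly in $n$. By Markov's inequality, $u_n$ satisfies the hypotheses of Lemma \ref{lem:path} with probability at least $1-C/K$. Hence $\PP(\cE(u_n)>C_K)\le C/K$ for all $n$ and $K$.
\end{proof}

\section{Pathwise solutions and global well-posedness}\label{sec:pathwise}

\subsection{Pathwise uniqueness}

We allow error terms in the uniqueness estimate, so that it also applies to the approximations.

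\begin{lemma}\label{lem:comparison}
Let $\tau\le\TT$ be a stopping time. Let $X_1,X_2$ be adapted processes, c\`adl\`ag in $V$ on $[0,\tau]$, with $X_1(0)=X_2(0)$ and $\cE_t(X_i)\le K$ for $t<\tau$. Suppose that on $[0,\tau]$
\[
\mathrm dX_i+\cA(X_i)\dd t=q_i\dd t+\int_E\big(G(X_i(t-),\xi)+\sigma_i\big)\,\cpm,
\]
with $q_i$ progressive and $\sigma_i$ predictable. Then $\rho=X_1-X_2$ satisfies
\[
\EE\Big[|\rho(\tau)|_2^2+\int_0^\tau\|\rho\|^2\dd t\Big]\le C_K\sum_{i=1}^2\EE\int_0^\tau\Big(|q_i|_2+\int_E|\sigma_i|_2^2\dd\nu\Big)\dd t.
\]
\end{lemma}

\begin{proof}
Assume that the right side is finite. Put $W(t)=\exp\big(-M\int_0^t(1+[X_2]^4)\dd s\big)$. Apply It\^o's formula to $W|\rho|_2^2$, and use \eqref{eq:monotone}, \eqref{eq:lip} and the bound $|\rho(t)|_2\le C_K$ for $t<\tau$. If $M=M(K)$ is large enough, then on $[0,\tau]$
\[
\mathrm d(W|\rho|_2^2)+W\|\rho\|^2\dd t\le C_K\sum_{i=1}^2\Big(|q_i|_2+\int_E|\sigma_i|_2^2\dd\nu\Big)\dd t+\mathrm d\mathcal M,
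\]
where $\mathcal M$ is a local martingale. By \eqref{eq:L4}, $W\ge c_K>0$ on $[0,\tau]$. Take expectations along a localising sequence for $\mathcal M$ and apply Fatou's lemma.
\end{proof}

\begin{corollary}\label{cor:unique}
Two solutions $X_1,X_2$ of \eqref{eq:abstract} on a stochastic interval $[0,\tau_0]$ coincide there.
\end{corollary}

\begin{proof}
Use Lemma \ref{lem:comparison} with $q_i=\sigma_i=0$ and $\tau=\tau_0\wedge\TT\wedge\inf\{t:\cE_t(X_1)\vee\cE_t(X_2)>K\}$. By right continuity, $X_1=X_2$ on $[0,\tau]$. Almost surely $\tau=\tau_0\wedge\TT$ for large $K$, and $\TT$ is arbitrary.
\end{proof}

\subsection{Existence of pathwise solutions}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We carry out the construction in the usual augmentation of the filtration generated by $u_0$ and $\eta$. The resulting process is then $\sigma(u_0,\eta)$-measurable after modification on a null set, and it is also a solution for $(\mathcal F_t)$.

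\smallskip
\textbf{Step 1: convergence.}
The process $u_n$ satisfies the equation of Lemma \ref{lem:comparison} with
\[
q_n=B(u_n)-B(\pi_nu_n),\qquad\sigma_n=(G^n-G)(u_n(t-),\xi).
\]
For every $u\in\DA$,
\begin{equation}\label{eq:error}
|B(u)-B(\pi_nu)|_2\le C[u]^2\one_{\{[u]>n\}}\le Cn^{-2}[u]^4.
\end{equation}
If $\|u\|\le n$, then $|(G^n-G)(u,\xi)|_2^2\le\lambda_n^{-1}\|G(u,\xi)\|^2$. Consequently, whenever $\cE_t(u_n)\le K\le n^2$ for all $t<\tau$,
\begin{equation}\label{eq:errors}
\int_0^\tau\Big(|q_n|_2+\int_E|\sigma_n|_2^2\dd\nu\Big)\dd t\le C_K(n^{-2}+\lambda_n^{-1}).
\end{equation}
For $m\ge n\ge\sqrt K$, apply Lemma \ref{lem:comparison} with $\tau=\TT\wedge\inf\{t:\cE_t(u_n)\vee\cE_t(u_m)>K\}$. For every $\gamma>0$ we obtain
\[
\PP\big(\|u_n-u_m\|_{L^2V}^2>\gamma\big)\le2\sup_k\PP(\cE(u_k)>K)+C_K\gamma^{-1}(n^{-2}+\lambda_n^{-1}).
\]
By Proposition \ref{prop:uniform}, $(u_n)$ is Cauchy in probability in $L^2V$. Let $u^*$ be its limit. A subsequence of the predictable processes $u_n(\cdot-)$ converges to $u^*$ almost everywhere on $[0,\TT]\times\Omega$, so we may take $u^*$ predictable. Along this subsequence $\liminf\cE(u_n)<\infty$ almost surely, by Proposition \ref{prop:uniform} and Fatou's lemma. By weak lower semicontinuity, $u^*\in L^\infty V\cap L^2\DA$ almost surely.

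\smallskip
\textbf{Step 2: identification of the limit.}
Let $u$ be the process with paths in $\Upsilon$ given by Lemma \ref{lem:linear}(1) for the data
\[
Z_0=u_0,\qquad q=-B(u^*)-Ru^*,\qquad\sigma=G(u^*,\cdot).
\]
By Proposition \ref{prop:uniform}, \eqref{eq:Bcont}, \eqref{eq:lip} and \eqref{eq:errors}, we have in probability
\[
-B(\pi_nu_n)-Ru_n\to q\ \text{ in }L^1H,\qquad G^n(u_n,\cdot)\to\sigma\ \text{ in }L^2(\mathrm dt\otimes\nu;H).
\]
The scalar variation-of-constants formula shows that $\langle u_n(t),e_i\rangle\to\langle u(t),e_i\rangle$ in probability for all $i$ and $t$. Hence $u^*(t)=u(t)=u(t-)$ for almost every $(t,\omega)$, and $u$ solves \eqref{eq:abstract} on $[0,\TT]$. By Corollary \ref{cor:unique}, the solutions for $\TT=1,2,\dots$ agree on their common intervals. This proves (1), and the same corollary gives (2).

\smallskip
\textbf{Step 3: localisation.}
Put $\tau_N=N\wedge\inf\{t:\cE_t(u)>\|u_0\|^2+N\}$. Right continuity gives $\tau_N>0$, and (1) gives $\tau_N\uparrow\infty$. Bounding the squared jump at $\tau_N$ by the sum of all squared jumps, we get
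\[
\cE_{\tau_N}(u)\le2(\|u_0\|^2+N)+2\int_{(0,\tau_N]\times E}\|G(u(t-),\xi)\|^2\dd\eta.
\]
By \eqref{eq:growth}, the last integral has expectation at most $CN(1+N+\EE\|u_0\|^2)$. This proves (3).
\end{proof}

\section{Large deviation principle}\label{sec:ldp}

From now on $u_0\in V$ is deterministic and, as in \cite[Section 5]{SLS}, $\nu$ is finite on compact sets.

\subsection{A general large deviation result}

Let $\nu_\TT=\mathrm dt\otimes\nu$ on $[0,\TT]\times E$. Let $\mathbb M$ be the space of Radon measures on this set, with the vague topology. We identify a control $g\ge0$ with the measure $g\nu_\TT$. Then
\[
S^N=\{g:L_\TT(g)\le N\}
\]
is a compact subset of the Polish space $\mathbb M$ \cite[Appendix]{BCD}.

Let $\Pi$ be the canonical Poisson random measure on $[0,\TT]\times E\times[0,\infty)$ with intensity $\nu_\TT\otimes\mathrm ds$, with its augmented filtration. For a predictable $\varphi\ge0$ put
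\[
\eta^\varphi(\mathrm dt,\mathrm d\xi)=\int_0^\infty\one_{\{s\le\varphi(t,\xi)\}}\,\Pi(\mathrm dt,\mathrm d\xi,\mathrm ds),\qquad\tilde\eta^\varphi=\eta^\varphi-\varphi\nu_\TT.
\]
Fix compact sets $E_m\uparrow E$. Let $\widetilde{\mathcal U}^N$ consist of the predictable $\varphi$ which belong to $S^N$ almost surely and, for some $m$, satisfy $1/m\le\varphi\le m$ on $E_m$ and $\varphi=1$ off $E_m$. We use the criterion of Budhiraja, Dupuis and Maroulas \cite{BDM} in the form given in \cite[Theorem 2.4]{BCD}.

\begin{theorem}\label{thm:criterion}
Let $\mathcal G^\eps$, $\eps\ge0$, be measurable maps from $\mathbb M$ to a Polish space. Suppose that, for every $N\in\mathbb N$:
\begin{enumerate}
\item $\mathcal G^0$ is continuous on $S^N$;
\item if $\varphi_\eps\in\widetilde{\mathcal U}^N$ converge in law to $\varphi$ as $S^N$-valued random variables when $\eps\to0$, then $\mathcal G^\eps(\eps\eta^{\varphi_\eps/\eps})$ converges in law to $\mathcal G^0(\varphi)$.
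\end{enumerate}
Then $\mathcal G^\eps(\eps\eta^{1/\eps})$ satisfies the large deviation principle with speed $\eps^{-1}$ and good rate function $I(\phi)=\inf\{L_\TT(g):g\in\bigcup_NS^N,\ \mathcal G^0(g)=\phi\}$.
\end{theorem}

\subsection{Assumptions and entropy estimates}

\begin{assumption}\label{asm:ldp}
The map $G:V\times E\to V$ is measurable. There are nonnegative $L,\tilde L\in L^2(\nu)$ and $\beta_0>0$ such that $e^{\beta_0L^2}$ and $e^{\beta_0\tilde L}$ are integrable over every set of finite $\nu$-measure. For all $u,\hat u\in V$ and $\nu$-almost every $\xi$:
\begin{enumerate}
\item $|G(u,\xi)-G(\hat u,\xi)|_2\le L(\xi)|u-\hat u|_2$;
\item $|G_1(u,\xi)|_2\le L(\xi)(1+|v|_2)$ and $|G_2(u,\xi)|_2\le L(\xi)(1+|T|_2)$;
\item $\|G_1(u,\xi)\|\le L(\xi)(1+\|v\|)$ and $\|G_2(u,\xi)\|\le L(\xi)(1+\|T\|)$;
\item $|\widetilde{G_1}(u,\xi)|_6\le\tilde L(\xi)(1+|\vt|_6)$;
\item $|\langle\nabla\overline{G_1}(u,\xi),\nabla\vb\rangle+\langle\partial_zG_1(u,\xi),v_z\rangle|\le L(\xi)(1+Y(v))$.
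\end{enumerate}
\end{assumption}

This assumption is in force for the rest of the paper. It implies Assumption \ref{asm:wp}. It also gives
\begin{equation}\label{eq:structure}
|\Psi_j'(u)G(u,\xi)|\le C\big(L(\xi)+\tilde L(\xi)\big),
\end{equation}
by (2) for $j=0$, by (4) and (5) for $j=1$, and by (3) for $j=2,3$. Put
\[
F_g(u)(t)=\int_EG(u,\xi)(g(t,\xi)-1)\,\nu(\mathrm d\xi),\qquad a_g(t)=\int_EL(\xi)|g(t,\xi)-1|\,\nu(\mathrm d\xi).
\]
Then
\begin{equation}\label{eq:F}
\|F_g(u)\|\le Ca_g(1+\|u\|),\qquad|F_g(u)-F_g(\hat u)|_2\le a_g|u-\hat u|_2.
\end{equation}
The following facts are standard; compare \cite[Lemmas 3.4 and 3.11]{BCD}.

\begin{lemma}\label{lem:entropy}
Let $N\in\mathbb N$.
\begin{enumerate}
\item $\int(L+L^2+\tilde L)|g-1|\dd\nu_\TT\le C_N$ for all $g\in S^N$.
\item The family $\{a_g:g\in S^N\}$ is uniformly integrable on $[0,\TT]$.
\item If $g_n\to g$ in $S^N$ and $\phi$ is measurable with $|\phi(t,\xi)|\le CL(\xi)$, then $\int\phi\,(g_n-g)\dd\nu_\TT\to0$.
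\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(s)=e^s-1-s$. Convex duality gives $s|x-1|\le x\log x-x+1+\chi(s)$ for $s,x\ge0$. Therefore
\begin{equation}\label{eq:entropy}
\int|\phi||g-1|\dd\nu_\TT\le\frac1\beta\Big(N+\int\chi(\beta|\phi|)\dd\nu_\TT\Big),\qquad g\in S^N,\ \beta>0.
\end{equation}
We have $\chi(s)=O(s^2)$ near zero, and $\{L>1\}$ and $\{\tilde L>1\}$ have finite measure. Hence $\chi(\beta_0L^2)$ and $\chi(\beta_0\tilde L)$ are $\nu$-integrable, and so is $\chi(\beta L)$ for every $\beta$. This proves (1). For a measurable set $\Theta\subset[0,\TT]$, the choice $\phi=L\one_\Theta$ gives $\int_\Theta a_g\dd t\le N/\beta+C_\beta|\Theta|$, which proves (2).

For (3), fix $\beta$. By dominated convergence, $\phi$ has a bounded, compactly supported truncation $\phi_1$ with $\int\chi(2\beta|\phi-\phi_1|)\dd\nu_\TT\le1$. Approximating $\phi_1$ in $L^2(\nu_\TT)$ by uniformly bounded functions in $C_c$, we find $\psi\in C_c$ with $\int\chi(2\beta|\phi_1-\psi|)\dd\nu_\TT\le1$. By convexity, $\int\chi(\beta|\phi-\psi|)\dd\nu_\TT\le1$. Since $\int\psi(g_n-g)\dd\nu_\TT\to0$, \eqref{eq:entropy} yields
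\[
\limsup_n\Big|\int\phi\,(g_n-g)\dd\nu_\TT\Big|\le\frac{2(N+1)}\beta.
\]
Now let $\beta\to\infty$.
\end{proof}

\subsection{Global well-posedness of the skeleton equation}

Solutions of deterministic equations are understood to be continuous in $V$ and square integrable in $\DA$. The skeleton equation is
\begin{equation}\label{eq:skeleton}
(u^g)'+\cA(u^g)=F_g(u^g),\qquad u^g(0)=u_0.
\end{equation}
We first record the deterministic counterpart of Lemma \ref{lem:comparison}. Let $g\in S^N$, and let $y_1,y_2$ solve $y_i'+\cA(y_i)=F_g(y_i)+q_i$ on $[0,t_0]$, with $y_i(0)=u_0$, $q_i\in L^1H$ and $\cE_{t_0}(y_i)\le K$. By \eqref{eq:monotone} and \eqref{eq:F}, $\rho=y_1-y_2$ satisfies
\[
\frac{\mathrm d}{\mathrm dt}|\rho|_2^2+\|\rho\|^2\le C(1+[y_2]^4+a_g)|\rho|_2^2+2\langle q_1-q_2,\rho\rangle.
\]
The integral form of Gr\"onwall's inequality gives
\begin{equation}\label{eq:det}
\sup_{t\le t_0}|\rho|_2^2+\int_0^{t_0}\|\rho\|^2\dd t\le C_{K,N}\sup_{t\le t_0}\Big|\int_0^t\langle q_1-q_2,\rho\rangle\dd s\Big|.
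\end{equation}

\begin{lemma}\label{lem:skeleton}
For every $g\in S^N$, equation \eqref{eq:skeleton} has a unique solution. Moreover, $\cE(u^g)\le K_N$ for a constant $K_N$ independent of $g$.
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:det}. By \eqref{eq:F}, the contraction argument of Lemma \ref{lem:approx} solves
\[
y_n'+Ay_n+B(\pi_ny_n)+Ry_n=\one_{\{a_g\le n\}}F_g(y_n),\qquad y_n(0)=u_0.
\]
Apply the chain rule to the spectral projections of $y_n$ and pass to the limit as in \eqref{eq:ito}. By \eqref{eq:structure} and Lemma \ref{lem:entropy}(1), the defects of $y_n$ satisfy
\[
\delta_j(t)=\int_0^t\one_{\{a_g\le n\}}\Psi_j'(y_n)F_g(y_n)\dd s\le C\int(L+\tilde L)|g-1|\dd\nu_\TT\le C_N.
\]
Lemma \ref{lem:path} gives $\cE(y_n)\le K_N$. By \eqref{eq:error} and \eqref{eq:F}, the errors
\[
q_n=B(y_n)-B(\pi_ny_n)-\one_{\{a_g>n\}}F_g(y_n)
\]
tend to zero in $L^1H$. By \eqref{eq:det}, $(y_n)$ converges in $C([0,\TT];H)\cap L^2V$, and its limit $y$ satisfies $\cE(y)\le K_N$. By \eqref{eq:Bcont} and \eqref{eq:F}, $y$ solves \eqref{eq:skeleton} tested against each $e_i$. Lemma \ref{lem:linear}(2) shows that $y$ is continuous in $V$.
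\end{proof}

\subsection{The first continuity lemma}

For $g\in S^N$ and $Z\in\Upsilon$, consider the perturbed equation
\begin{equation}\label{eq:perturbed}
y'+Ay+B(y+Z)+R(y+Z)=F_g(y+Z),\qquad y(0)=u_0.
\end{equation}

\begin{lemma}\label{lem:first}
Let $g_n\to g$ in $S^N$, let $Z_n\in\Upsilon$ satisfy $\cE(Z_n)\to0$, and let $t_n\in[0,\TT]$. If $y_n$ solves \eqref{eq:perturbed} on $[0,t_n]$ with data $(g_n,Z_n)$, then $\cE_{t_n}(y_n-u^g)\to0$. In particular, $\cE(u^{g_n}-u^g)\to0$.
\end{lemma}

\begin{proof}
Write $U=u^g$, $X_n=y_n+Z_n$ and $\rho_n=y_n-U$. The function $t\mapsto\cE_t(\rho_n)$ is continuous and vanishes at zero. If it reaches $1$, decrease $t_n$ to the first time at which it does. The conclusion for these new times implies that only finitely many $t_n$ were changed. We may therefore assume that $\cE_{t_n}(\rho_n)\le1$. Then $\cE_{t_n}(y_n)$ and $\cE_{t_n}(X_n)$ are bounded, and the equations show that $\rho_n'$ is bounded in $L^1(0,t_n;H)$.

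\smallskip
\emph{Comparison in $H$.}
We regard $y_n$ and $U$ as solutions of the skeleton equation with control $g_n$ and respective errors
\[
q_n=B(y_n)-B(X_n)-RZ_n+F_{g_n}(X_n)-F_{g_n}(y_n),\qquad k_n=F_g(U)-F_{g_n}(U).
\]
By \eqref{eq:L4} and \eqref{eq:F}, $\int_0^{t_n}|q_n|_2\dd t\le C\cE(Z_n)^{1/2}\to0$. Put $Q_n(t)=\int_0^tk_n\dd s$. By the three parts of Lemma \ref{lem:entropy}, the $Q_n$ are uniformly bounded in $V$, are equicontinuous, and satisfy $\langle Q_n(t),e_i\rangle\to0$ for all $i$ and $t$. Since $V$ embeds compactly in $H$, it follows that $Q_n\to0$ in $C([0,\TT];H)$. Hence
\[
\int_0^t\langle k_n,\rho_n\rangle\dd s=\langle Q_n(t),\rho_n(t)\rangle-\int_0^t\langle Q_n,\rho_n'\rangle\dd s
\]
tends to zero uniformly in $t\le t_n$. Now \eqref{eq:det} gives
\begin{equation}\label{eq:weakconv}
\int_0^{t_n}\|\rho_n\|^2\dd t\to0.
\end{equation}

\smallskip
\emph{Comparison in $V$.}
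We have
\[
\rho_n'+A\rho_n=\big(B(U)-B(X_n)+R(U-X_n)\big)+\big(F_{g_n}(X_n)-F_g(U)\big).
\]
By \eqref{eq:L4}, the first term on the right has $H$ norm at most $\mu_n([\rho_n]+[Z_n])$, where $\mu_n=C(1+[X_n]+[U])$ is bounded in $L^4(0,t_n)$. The second has $V$ norm at most $C(a_{g_n}+a_g)$. Lemma \ref{lem:linear}(2), \eqref{eq:interp} and Young's inequality give
\[
\frac{\mathrm d}{\mathrm dt}\|\rho_n\|^2+|A\rho_n|_2^2\le C\mu_n^4\|\rho_n\|^2+2\mu_n^2[Z_n]^2+C(a_{g_n}+a_g)\|\rho_n\|.
\]
By Gr\"onwall's inequality and \eqref{eq:L4},
\[
\cE_{t_n}(\rho_n)\le C\cE(Z_n)+C\int_0^{t_n}(a_{g_n}+a_g)\|\rho_n\|\dd t.
\]
The functions $\one_{[0,t_n]}\|\rho_n\|$ are bounded by $1$ and tend to zero in measure by \eqref{eq:weakconv}. So the last integral tends to zero by Lemma \ref{lem:entropy}(2). The final assertion of the lemma is the case $Z_n=0$, $t_n=\TT$.
\end{proof}

\subsection{The second continuity lemma}

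Apply Theorem \ref{thm:global}, with coefficient $\eps G$, on the canonical space of a Poisson random measure with intensity $\eps^{-1}\nu_\TT$. This gives a Borel map $\mathcal G^\eps:\mathbb M\to\Upsilon$ with the following property. If $\eta'$ is Poisson with this intensity on any stochastic basis, then $\mathcal G^\eps(\eps\eta')$ is the solution driven by $\eta'$. Indeed, composition with $\eta'$ preserves adaptedness and elementary stochastic integrals, and hence all stochastic integrals by approximation in probability. In particular, $u^\eps$ has the law of $\mathcal G^\eps(\eps\eta^{1/\eps})$.

\begin{lemma}\label{lem:second}
Let $N\in\mathbb N$ and $\gamma\in(0,1]$. For all $\eps>0$ and $\varphi\in\widetilde{\mathcal U}^N$, the process $X=\mathcal G^\eps(\eps\eta^{\varphi/\eps})$ satisfies
\[
\PP\big(\cE(X-u^\varphi)>\gamma\big)\le C_{N,\gamma}\,\eps.
\]
\end{lemma}

\begin{proof}
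\emph{A uniform form of Lemma \ref{lem:first}.}
There is $\gamma'>0$ such that, for all $g\in S^N$, $Z\in\Upsilon$ and $t_0\le\TT$, every solution $y$ of \eqref{eq:perturbed} on $[0,t_0]$ satisfies
\begin{equation}\label{eq:uniform}
\cE(Z)\le\gamma'\quad\Longrightarrow\quad\cE_{t_0}(y+Z-u^g)\le\gamma.
\end{equation}
Otherwise there are counterexamples $(g_n,Z_n,t_n,y_n)$ with $\cE(Z_n)\to0$ and, by compactness, $g_n\to g$. By Lemma \ref{lem:first}, both $\cE_{t_n}(y_n+Z_n-u^g)$ and $\cE(u^{g_n}-u^g)$ then tend to zero, which is a contradiction.

\smallskip
\emph{The controlled equation.}
We use the change of measure from \cite{BDM,BPZ}. Let $m$ be as in the definition of $\widetilde{\mathcal U}^N$. Put $\vartheta(t,\xi,s)=1/\varphi(t,\xi)$ if $s\le\varphi(t,\xi)/\eps$, and $\vartheta=1$ otherwise. This function is predictable, takes values in $[1/m,m]$, and equals $1$ outside the set $[0,\TT]\times E_m\times[0,m/\eps]$, which has finite intensity. Girsanov's theorem (\cite[Lemma 2.3]{BDM}, \cite[Theorem III.3.17]{JS}) therefore gives a probability $\mathbb Q$, equivalent to $\PP$, under which $\Pi$ has compensator $\vartheta\cdot(\nu_\TT\otimes\mathrm ds)$. Under $\mathbb Q$, the measure $\eta^{\varphi/\eps}$ has the deterministic compensator $\eps^{-1}\nu_\TT$, so it is Poisson relative to the filtration \cite[Theorem II.4.8]{JS}. Thus, under $\mathbb Q$, $X$ solves the equation with coefficient $\eps G$ driven by $\eta^{\varphi/\eps}-\eps^{-1}\nu_\TT$.

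Under either measure, the compensated integral of $\eps G(X(t-),\xi)$ is the limit in probability of the pathwise compensated integrals over the sets $E_k$. For $k\ge m$, the integral for $\mathbb Q$ minus the integral for $\PP$ equals $\int_0^tF_\varphi(X)\dd t'$. Hence, under $\PP$,
\begin{equation}\label{eq:controlled}
\mathrm dX+\cA(X)\dd t=F_\varphi(X)\dd t+\eps\int_EG(X(t-),\xi)\,\tilde\eta^{\varphi/\eps}(\mathrm dt,\mathrm d\xi),\qquad X(0)=u_0.
\end{equation}

\smallskip
\emph{The stopped convolution.}
Let $M=\sqrt{K_N}+2$ and $\tau=\TT\wedge\inf\{t:\|X(t)\|>M\}$. Apply Lemma \ref{lem:linear}(1) to the Poisson measure $\Pi$, with $Z_0=0$, $q=0$ and
\[
\sigma(t,\xi,s)=\eps\one_{\{t\le\tau,\ s\le\varphi(t,\xi)/\eps\}}G(X(t-),\xi).
\]
By Lemma \ref{lem:entropy}(1), the solution $Z$ satisfies
\[
\EE\,\cE(Z)\le C\eps(1+M^2)\,\EE\int L^2\varphi\dd\nu_\TT\le C_N\eps.
\]
On $[0,\tau]$ the stochastic integrals in the equations for $X$ and $Z$ coincide. So $y=X-Z$ has no jumps there and solves \eqref{eq:perturbed} with $g=\varphi$.

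On the event $\{\cE(Z)\le\gamma'\}$, \eqref{eq:uniform} gives $\cE_\tau(X-u^\varphi)\le\gamma$. In particular, $\|X(\tau)\|\le\sqrt{K_N}+1<M$. If $\tau<\TT$, right continuity would give $\|X(\tau)\|\ge M$. Hence $\tau=\TT$ on this event, and
\[
\PP\big(\cE(X-u^\varphi)>\gamma\big)\le\PP(\cE(Z)>\gamma')\le C_N\eps/\gamma'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Put $\mathcal G^0(g)=u^g$ on $\bigcup_NS^N$ and $\mathcal G^0=0$ elsewhere. The distance between $u$ and $\hat u$ in $\Upsilon$ is at most $2\cE(u-\hat u)^{1/2}$. By Lemma \ref{lem:first}, $\mathcal G^0$ is therefore continuous on each compact set $S^N$, and hence Borel on $\mathbb M$. This is condition (1) of Theorem \ref{thm:criterion}.

Suppose that $\varphi_\eps\in\widetilde{\mathcal U}^N$ converge in law to $\varphi$. By continuity, $u^{\varphi_\eps}$ converges in law to $u^\varphi$. By Lemma \ref{lem:second}, the distance between $u^{\varphi_\eps}$ and $\mathcal G^\eps(\eps\eta^{\varphi_\eps/\eps})$ tends to zero in probability. Condition (2) follows, and Theorem \ref{thm:criterion} gives the result.
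\end{proof}

\end{document}
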